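\documentclass{article}
\title{A short proof of faithfulness of generalised Verma modules for Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amsthm, amssymb, hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{Theorem}{Theorem}

\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Ug}{\widehat{U(\mathfrak{g})_{n,K}}}
\newcommand{\ug}{U(\mathfrak{g}_{K})}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Of}{\mathcal{O}_{F}}
\newcommand{\N}{\mathbb{N}_{0}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Mann's theorem that affinoid generalised Verma modules are faithful over the Iwasawa algebra. An annihilating element is a measure on the group, and we show that it vanishes by applying the Stone--Weierstrass theorem to generic translates of some explicit matrix coefficients. The argument works for every odd prime. It also covers every infinite-dimensional highest-weight module for a split simple Lie algebra, which answers a question of Ardakov and Wadsley.
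\end{abstract}

\section{Introduction}

\subsection{Motivation and main results}

The Iwasawa algebra $KG$ of a compact $p$-adic Lie group $G$ is the algebra of bounded $K$-valued measures on $G$. When the Lie algebra of $G$ is simple, the non-zero prime ideals of $KG$ are expected to have finite codimension. One tests this expectation by computing the annihilators of natural infinite-dimensional modules.

Let $p$ be an odd prime, let $F/\mathbb{Q}_{p}$ be a finite extension, and let $K$ be a complete discretely valued extension of $F$ with valuation ring $R$. Let $\fr{g}$ be the $\Of$-span of a Chevalley basis of a split simple $F$-Lie algebra, with Cartan subalgebra $\fr{h}$, and let $G$ be the $F$-uniform group with Lie algebra $p^{n+1}\fr{g}$. Then $KG$ maps to the affinoid enveloping algebra $\Ug$. It therefore acts on $\widehat{M} = \Ug \otimes_{\ug} M$ for any $\ug$-module $M$.

Ardakov and Wadsley proved that $\widehat{M}$ is faithful over $KG$ when $M$ is a Verma module \cite[Theorem 5.4]{verma}. Their Question B asks whether this remains true for all infinite-dimensional affinoid highest-weight modules. Mann \cite{Mann} proved it for generalised Verma modules, provided that $p$ divides the determinant of the Cartan matrix of no root subsystem. Our purpose is to give a much shorter proof of his theorem, which also removes that restriction.

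\begin{Theorem}
\label{theorem1}
Let $M$ be an infinite-dimensional generalised Verma module for $\fr{g}_{K}$ whose highest weight satisfies $\lambda(p^{n}\fr{h}_{R}) \subseteq R$. Then $\widehat{M}$ is a faithful $KG$-module.
\end{Theorem}

\noindent Mann's main theorem is a version of this for reductive Lie algebras. We prove it in full as Theorem \ref{mainthm}. His proof is an induction on the parabolic subalgebra. It starts from the theorem of Ardakov and Wadsley, and it uses their independence theorem for $KG$ and $\ug$, duality in category $\mathcal{O}$, and an irreducibility criterion for generalised Verma modules. We use none of these. Beyond the definitions, we need only the PBW theorem, elementary facts about roots, and the Stone--Weierstrass theorem, whose proof we include.

The argument uses so little about $M$ that it also answers Question B.

\begin{Theorem}
\label{theorem2}
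Let $M$ be any infinite-dimensional highest-weight module for $\fr{g}_{K}$ whose highest weight satisfies $\lambda(p^{n}\fr{h}_{R}) \subseteq R$. Then $\widehat{M}$ is a faithful $KG$-module.
\end{Theorem}

\noindent Mann proved this in type $A_{2}$ in \cite{Mann}, and later in types $A$ and $D$, under restrictions on $p$; see \cite{MannD} and the references there. That work builds on his theorem for generalised Verma modules. To our knowledge the remaining types were open; compare \cite[\S 1]{JW}.

\subsection{Acknowledgements}

The setting and the statement of Theorem \ref{mainthm} are taken from \cite{Mann}, which follows \cite{irredreps} and \cite{verma}. The vectors $f_{\alpha}^{k}v$ on which our proof rests also appear, for other purposes, in \cite[\S\S 6--7]{Mann}.

The non-archimedean Stone--Weierstrass theorem is due to Kaplansky \cite{Kaplansky}. Polynomial approximation is an established way to prove density of the matrix coefficients of algebraic representations, as in \cite[Appendix A]{Paskunas}. Lemma \ref{grouplike} is a form of the standard identification of the dual of an enveloping algebra with a power series ring \cite[\S 2.7]{Dixmier}. The use of a large coefficient field to separate group elements is modelled on the Dedekind--Artin lemma on independence of field automorphisms.

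\subsection{Set-up}
\label{setup}

Keep $p$, $F$, $K$ and $R$ as above. Let $\pi$ be a uniformiser of $R$, and fix $n \in \N$. Subscripts $R$, $K$ and $E$ on a Lie algebra denote extension of scalars.

From now on $\fr{g} = \fr{g}_{\mathrm{ss}} \oplus \fr{a}$ is an $\Of$-lattice in a split reductive $F$-Lie algebra. Here $\fr{a}$ is the centre, and $\fr{g}_{\mathrm{ss}}$ has a Chevalley basis
\[ \{e_{\beta}, f_{\beta} \mid \beta \in \Phi^{+}\} \cup \{h_{\alpha} \mid \alpha \in \Delta\}, \]
where $\Phi^{+}$ and $\Delta$ are the positive and the simple roots of a root system $\Phi$. Let $\fr{n}^{+}$ be the span of the $e_{\beta}$, and let $\fr{h}$ be the span of $\fr{a}$ and the $h_{\alpha}$. Fix an $\Of$-submodule $\fr{h}'$ with $\fr{h} = \fr{h}' \oplus \fr{a}$. Let $G$ be the $F$-uniform group with Lie algebra $L_{G} = p^{n+1}\fr{g}$.

Suppose that $I \subseteq \Delta$ and that $h_{\alpha} \in \fr{h}'$ for all $\alpha \in I$. Then
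\[ \fr{p} = \fr{n}^{+} \oplus \fr{h}' \oplus \bigoplus_{\beta \in \Phi^{+} \cap \mathbb{Z}I} \Of f_{\beta} \]
is a subalgebra of $\fr{g}$. Given $\lambda \in \fr{h}_{K}^{*}$ with $\lambda(h_{\alpha}) \in \N$ for all $\alpha \in I$, let $V$ be the finite-dimensional irreducible $\fr{p}_{K}$-module of highest weight $\lambda|_{\fr{h}'}$.

\begin{mydef}
Put $M_{I,\fr{h}'}(\lambda) = \ug \otimes_{U(\fr{p}_{K})} V$. If $\lambda(p^{n}\fr{h}_{R}) \subseteq R$, we call $\widehat{M_{I,\fr{h}'}(\lambda)}$ an \emph{affinoid generalised Verma module}. The set $I$ is \emph{totally proper} if it omits at least one node from each connected component of the Dynkin diagram.
\end{mydef}

\noindent The following is \cite[Theorem 1.3.3]{Mann}, now for all odd $p$.

\begin{mythm}
\label{mainthm}
If $I$ is totally proper, then every affinoid generalised Verma module $\widehat{M_{I,\fr{h}'}(\lambda)}$ is faithful over $KG$.
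\end{mythm}

\noindent The idea can be seen for $\fr{sl}_{2}$. A point $\tau$ of the projective line gives the function $g \mapsto g\tau$ on $G$. The module has matrix coefficients which are, up to one nowhere vanishing factor, the powers of this function. If $\tau$ is $F$-rational then the function has large fibres. If $\tau$ is transcendental then it is injective, so its powers span a dense space of continuous functions. In general we proceed as follows.

\begin{itemize}
\item In \S \ref{coeffsection} we write down matrix coefficients which, on group elements, are a fixed unit times the monomials in certain coordinates $\zeta_{1},\dots,\zeta_{r}$.
\item In \S \ref{genericsection} we translate these coordinates on both sides by generic elements, and show that they then separate the points of $G$.
\item In \S \ref{criterionproof} we conclude from the Stone--Weierstrass theorem that an annihilating measure is zero.
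\end{itemize}

\section{Background}

\subsection{Completions}

Choose an ordered $\Of$-basis $x_{1},\dots,x_{m}$ of $p^{n}\fr{g}$. For $s \in \N^{m}$ write $x^{s} = x_{1}^{s_{1}} \cdots x_{m}^{s_{m}}$, $|s| = \sum s_{i}$ and $s! = \prod s_{i}!$. The algebra $\U = \Ug$ is obtained by completing $U(p^{n}\fr{g}_{R})$ $\pi$-adically and inverting $\pi$. By the PBW theorem,
\[ \U = \Big\{ u = \sum_{s \in \N^{m}} u_{s}x^{s} \;\Big|\; u_{s} \in K,\ u_{s} \to 0 \text{ as } |s| \to \infty \Big\}. \]
It is a Banach algebra for the norm $\|u\| = \max |u_{s}|$, and $\ug$ is dense in it. We write $\zeta_{i}(u)$ for the coefficient of the monomial $x_{i}$ in $u$.

If $E$ is a complete discretely valued extension of $K$, the same construction over $E$ gives $\U_{E} \supseteq \U$. A bounded linear form $\phi : \U \to K$ extends to a bounded $E$-linear form on $\U_{E}$ by $\phi(u) = \sum u_{s}\phi(x^{s})$. We keep the same name for the extension.

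Let $\xi \in \fr{g}_{E}$ with $\|\xi\| \leq |p|$. Since $p$ is odd, $\exp \xi$ converges in $\U_{E}$, and we have $\|\exp \xi - 1\| \leq |p|$ and $\log \exp \xi = \xi$. Let $\mathcal{G}_{E}$ be the group of finite products of such exponentials. Every $u \in \mathcal{G}_{E}$ satisfies $\|u - 1\| < 1$.

\begin{mylem}
\label{grouplike}
If $u \in \mathcal{G}_{E}$, then $u_{s} = \zeta_{1}(u)^{s_{1}} \cdots \zeta_{m}(u)^{s_{m}}/s!$ for all $s \in \N^{m}$.
\end{mylem}

\begin{proof}
The maps $\fr{g} \to \fr{g} \oplus \fr{g}$ sending $x$ to $(x,0)$, $(0,x)$ and $(x,x)$ extend to continuous algebra homomorphisms from $\U_{E}$ to the corresponding algebra for $\fr{g} \oplus \fr{g}$. Denote these by $u \mapsto u'$, $u \mapsto u''$ and $u \mapsto \delta(u)$. The first two have commuting images. Hence the identity $\delta(u) = u'u''$ holds for $u = \exp \xi$, and it passes to products, so it holds on $\mathcal{G}_{E}$.

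By the binomial theorem, $\delta(x^{c}) = \sum_{s+t=c} \frac{c!}{s!\,t!} (x^{s})'(x^{t})''$. Comparing coefficients of the PBW monomial $(x^{s})'(x^{t})''$ in $\delta(u) = u'u''$ gives
\[ (s+t)!\, u_{s+t} = (s!\, u_{s})(t!\, u_{t}). \]
Also $u_{0} \neq 0$ because $\|u - 1\| < 1$, so $u_{0} = 1$. The formula follows by induction on $|s|$.
\end{proof}

\subsection{Iwasawa algebras}
\label{Iwasawa}

By definition $KG = K \otimes_{R} \varprojlim R[G/N]$, where $N$ runs over the open normal subgroups of $G$. For $\mu \in KG$, let $\mu(gN)$ be the coefficient of $gN$ in the image of $\mu$ in $K[G/N]$. This defines a bounded, finitely additive function on the clopen subsets of $G$, which determines $\mu$.

If $f$ is a continuous map from $G$ to a $K$-Banach space, then the Riemann sums $\sum_{gN \in G/N} \mu(gN)f(g)$ converge, as $N$ shrinks, to an integral $\int f \, d\mu$. The integral is continuous in $f$ for the supremum norm, and it commutes with bounded linear maps. On the space $C(G,E)$ of continuous $E$-valued functions it is $E$-linear.

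The group $G$ is $p^{n+1}\fr{g}$ with the Campbell--Hausdorff product \cite[Theorem 9.10]{prop}. So $\exp$ identifies it continuously with the subgroup $\exp(p^{n+1}\fr{g})$ of $\mathcal{G}_{K}$. The algebra $KG$ acts on $\U$-modules through the continuous extension of this inclusion, namely
\[ \iota : KG \to \U, \qquad \iota(\mu) = \int_{G} g \, d\mu(g). \]
We do not need to know in advance that $\iota$ is injective.

\subsection{The Stone--Weierstrass theorem}

We need Kaplansky's theorem \cite{Kaplansky} only for discretely valued fields, where it has a quick proof.

\begin{mylem}
\label{SW}
Let $E$ be a complete discretely valued extension of $K$. If a closed unital $E$-subalgebra $A$ of $C(G,E)$ separates the points of $G$, then $A = C(G,E)$.
\end{mylem}

\begin{proof}
Let $\varpi$ be a uniformiser of $E$, and take $f \in A$ with $\|f\| \leq 1$. By compactness, $f$ takes finitely many values modulo $\varpi$. Say it is congruent to $c_{i}$ on the clopen set $C_{i}$, where the $c_{i}$ are distinct modulo $\varpi$ and the $C_{i}$ partition $G$. The element
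\[ q_{i} = \prod_{j \neq i} \frac{f - c_{j}}{c_{i} - c_{j}} \in A \]
is congruent modulo $\varpi$ to the indicator function $1_{C_{i}}$. So $q_{i}^{p^{l}} \to 1_{C_{i}}$ uniformly as $l \to \infty$, and $1_{C_{i}} \in A$. Thus $f = \sum c_{i}1_{C_{i}} + \varpi f_{1}$ with $f_{1} \in A$ and $\|f_{1}\| \leq 1$. Repeating this step shows that $A$ is the closed span of the indicator functions that it contains.

The clopen sets $C$ with $1_{C} \in A$ therefore form a Boolean algebra which separates points. By compactness, it contains every clopen set. So $A$ contains the locally constant functions, and these are dense in $C(G,E)$.
\end{proof}

\section{A faithfulness criterion}

\subsection{Set-up}

Let $J \subseteq \Delta$ consist of exactly one node from each connected component of the Dynkin diagram. It gives an abelian subalgebra
\[ \fr{c} = \fr{a} \oplus \bigoplus_{\alpha \in J} \Of f_{\alpha}. \]
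Let $M$ be a $\ug$-module generated by a vector $v$ such that $\fr{n}^{+}v = 0$ and $hv = \lambda(h)v$ for all $h \in \fr{h}'$, where $\lambda(p^{n}\fr{h}') \subseteq R$.

\begin{mythm}
\label{criterion}
If the map $U(\fr{c}_{K}) \to M$, $u \mapsto uv$, is injective, then $\widehat{M}$ is a faithful $KG$-module.
\end{mythm}

\noindent We assume this injectivity for the rest of the section. Take the basis $x_{1},\dots,x_{m}$ of $p^{n}\fr{g}$ to consist of four consecutive blocks:
\begin{enumerate}
\item $x_{1},\dots,x_{r}$, which are the $p^{n}f_{\alpha}$ for $\alpha \in J$ together with a basis of $p^{n}\fr{a}$;
\item the $p^{n}f_{\beta}$ for $\beta \in \Phi^{+} \setminus J$;
\item a basis of $p^{n}\fr{h}'$;
\item the $p^{n}e_{\beta}$ for $\beta \in \Phi^{+}$.
\end{enumerate}
Multi-indices are split into blocks accordingly, as $s = (k,b,l,d)$ with $k \in \N^{r}$.

\subsection{Matrix coefficients}
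\label{coeffsection}

\begin{mylem}
\label{coefflem}
There are bounded linear forms $\phi_{k} : \U \to K$, for $k \in \N^{r}$, which vanish on $\Ann_{\U}\widehat{M}$ and have the following property. For every complete discretely valued extension $E$ of $K$ and every $u \in \mathcal{G}_{E}$,
\[ \phi_{0}(u) \neq 0 \qquad \text{and} \qquad k!\,\phi_{k}(u) = \phi_{0}(u)\, \zeta_{1}(u)^{k_{1}} \cdots \zeta_{r}(u)^{k_{r}}. \]
\end{mylem}

\begin{proof}
Write $\lambda^{l} = \prod \lambda(x_{i})^{l_{i}} \in R$, where the product runs over the third block. Then $x^{(k,b,l,d)}v$ is zero if $d \neq 0$, and equals $\lambda^{l}x^{(k,b,0,0)}v$ if $d = 0$. So $M = M' + M''$, where $M'$ is spanned by the vectors $v_{k} = x^{(k,0,0,0)}v$, and $M''$ is spanned by the $x^{(k,b,0,0)}v$ with $b \neq 0$.

The simple roots vanish on $\fr{a}$, so they remain linearly independent on $\fr{h}'_{K}$. Every root has connected support, so every $\beta \in \Phi^{+} \setminus J$ involves a simple root outside $J$. Hence the $\fr{h}'$-weights of $M'$ lie in $\lambda - \N J$, while those of $M''$ do not. It follows that $M = M' \oplus M''$, and the $v_{k}$ are a basis of $M'$ by hypothesis.

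For $u \in \ug$, let $\phi_{k}(u)$ be the coefficient of $v_{k}$ in the $M'$-component of $uv$. Explicitly,
\begin{equation}
\label{phi}
\phi_{k}(u) = \sum_{l} u_{(k,0,l,0)}\, \lambda^{l}.
\end{equation}
This formula extends $\phi_{k}$ to a linear form on $\U$ of norm at most $1$.

Let $L$ be the left ideal of $\ug$ that kills $v$, so that $\widehat{M} = \U/\U L$. The form $\phi_{k}$ vanishes on $L = \ug L$, and hence on $\U L$ by continuity. In particular it vanishes on $\Ann_{\U}\widehat{M} \subseteq \U L$.

Finally let $u \in \mathcal{G}_{E}$. Then $|\phi_{0}(u) - 1| \leq \|u - 1\| < 1$, so $\phi_{0}(u) \neq 0$. Lemma \ref{grouplike} gives
\[ k!\,u_{(k,0,l,0)} = \zeta_{1}(u)^{k_{1}} \cdots \zeta_{r}(u)^{k_{r}}\, u_{(0,0,l,0)}, \]
and substituting this in (\ref{phi}) completes the proof.
\end{proof}

\subsection{Generic translates}
\label{genericsection}

Now let $E$ be the completion of the rational function field $K(S_{1},\dots,S_{m},T_{1},\dots,T_{m})$ for the Gauss absolute value. This is defined on polynomials by
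\[ \Big| \sum c_{s,t}S^{s}T^{t} \Big| = \max |c_{s,t}|, \]
and the same formula then holds for series with $c_{s,t} \in K$ tending to $0$. The field $E$ has the same value group as $K$, so it is discretely valued. Define elements of $\mathcal{G}_{E}$ by
\[ X = \exp(pS_{1}x_{1}) \cdots \exp(pS_{m}x_{m}), \qquad Y = \exp(pT_{1}x_{1}) \cdots \exp(pT_{m}x_{m}). \]

\begin{mylem}
\label{genericlem}
Let $\phi : \U \to K$ be a bounded linear form and let $w \in \U$. Then $\phi(XwY) = 0$ if and only if $\phi(\U w \U) = 0$.
\end{mylem}

\begin{proof}
Expanding the exponentials gives
\[ \phi(XwY) = \sum_{s,t \in \N^{m}} \frac{p^{|s|+|t|}}{s!\,t!}\, \phi(x^{s}wx^{t})\, S^{s}T^{t}. \]
The coefficients lie in $K$ and tend to $0$. So the sum is zero if and only if $\phi(x^{s}wx^{t}) = 0$ for all $s$ and $t$. The $x^{s}$ span a dense subspace of $\U$, and the result follows.
\end{proof}

\noindent For $1 \leq i \leq r$, define $z_{i} \in C(G,E)$ by $z_{i}(g) = \zeta_{i}(XgY)$.

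\begin{mylem}
\label{separatelem}
The functions $z_{1},\dots,z_{r}$ separate the points of $G$.
\end{mylem}

\begin{proof}
Consider the closed two-sided ideal
\[ \mathcal{I} = \{ w \in \U \mid \zeta_{i}(\U w \U) = 0 \text{ for } 1 \leq i \leq r \}. \]
We first show that the Lie ideal $\fr{k} = \mathcal{I} \cap \fr{g}_{K}$ is zero. The forms $\zeta_{1},\dots,\zeta_{r}$ vanish on $\fr{k}$ and are coordinates on $\fr{c}_{K}$, so $\fr{k} \cap \fr{c}_{K} = 0$. But a non-zero ideal of $\fr{g}_{K}$ either lies in the centre $\fr{a}_{K}$, or contains a simple factor and hence some $f_{\alpha}$ with $\alpha \in J$. In both cases it meets $\fr{c}_{K}$ non-trivially. So $\fr{k} = 0$.

Now suppose that $g_{1}, g_{2} \in G$ satisfy $z_{i}(g_{1}) = z_{i}(g_{2})$ for $1 \leq i \leq r$. Lemma \ref{genericlem} gives $g_{1} - g_{2} \in \mathcal{I}$, so $1 - g_{1}^{-1}g_{2} \in \mathcal{I}$. Write $g_{1}^{-1}g_{2} = \exp \xi$ with $\xi \in p^{n+1}\fr{g}$. Since $\mathcal{I}$ is closed,
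\[ \xi = -\sum_{j \geq 1} \frac{(1 - g_{1}^{-1}g_{2})^{j}}{j} \in \mathcal{I} \cap \fr{g}_{K} = 0. \]
Hence $g_{1} = g_{2}$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
\label{criterionproof}

Suppose that $\mu \in KG$ annihilates $\widehat{M}$. Then $\iota(\mu)$ lies in the two-sided ideal $\Ann_{\U}\widehat{M}$, on which each $\phi_{k}$ vanishes. By Lemma \ref{genericlem}, $\phi_{k}(X\iota(\mu)Y) = 0$ for all $k \in \N^{r}$.

Put $\omega(g) = \phi_{0}(XgY)$. Since $XgY \in \mathcal{G}_{E}$ for all $g \in G$, Lemma \ref{coefflem} shows that $\omega$ is a unit of $C(G,E)$ and that
\[ \int_{G} \omega\, z_{1}^{k_{1}} \cdots z_{r}^{k_{r}} \, d\mu = k! \int_{G} \phi_{k}(XgY) \, d\mu(g) = k!\, \phi_{k}(X\iota(\mu)Y) = 0. \]
The middle equality holds because $w \mapsto \phi_{k}(XwY)$ is a bounded $K$-linear map $\U \to E$.

By Lemmas \ref{separatelem} and \ref{SW}, the algebra $E[z_{1},\dots,z_{r}]$ is dense in $C(G,E)$. So $\int \omega f \, d\mu = 0$ for every $f \in C(G,E)$. Taking $f = \omega^{-1}1_{C}$ gives $\mu(C) = 0$ for every clopen set $C$. Therefore $\mu = 0$. \qed

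\section{Proof of main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $I$ is totally proper, we can choose $J$ inside $\Delta \setminus I$. Then $\fr{c}_{K} \cap \fr{p}_{K} = 0$. Let $v_{\lambda}$ be a highest-weight vector of $V$. The vector $v = 1 \otimes v_{\lambda}$ generates $M_{I,\fr{h}'}(\lambda)$, is killed by $\fr{n}^{+}$, and has $\fr{h}'$-weight $\lambda|_{\fr{h}'}$.

By the PBW theorem, the monomials in a basis of $\fr{c}_{K}$ form part of a basis of $\ug$ as a right $U(\fr{p}_{K})$-module. Hence $u \mapsto u \otimes v_{\lambda}$ is injective on $U(\fr{c}_{K})$, and Theorem \ref{criterion} applies.
\end{proof}

\noindent Theorem \ref{theorem1} is the case where $\fr{g}_{F}$ is simple. In that case an infinite-dimensional generalised Verma module has $I \neq \Delta$, so $I$ is totally proper.

\section{The case of arbitrary highest-weight modules}

\begin{proof}[Proof of Theorem \ref{theorem2}]
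Here $\fr{a} = 0$, $\fr{h}' = \fr{h}$, and the Dynkin diagram is connected. Let $v$ be a highest-weight vector generating $M$. We claim that there is an $\alpha \in \Delta$ with $f_{\alpha}^{k}v \neq 0$ for all $k \in \N$.

This is the standard argument of \cite[\S 21.2]{Humphreys}. If there is no such $\alpha$, then for every $\alpha \in \Delta$ both $e_{\alpha}$ and $f_{\alpha}$ act nilpotently on $v$. Their adjoint actions on $\ug$ are locally nilpotent, so they act locally nilpotently on $M$. The weights of $M$ are then integral and are permuted by the Weyl group. Only finitely many dominant integral weights lie in $\lambda - \N\Delta$, so $M$ has finitely many weights. Its weight spaces are finite-dimensional, so $M$ is finite-dimensional, which is a contradiction.

For such an $\alpha$ the vectors $f_{\alpha}^{k}v$ have distinct weights, so they are linearly independent. Now apply Theorem \ref{criterion} with $J = \{\alpha\}$.
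\end{proof}

\noindent Theorem \ref{theorem2} bears on the problem with which we began. Take $F = \mathbb{Q}_{p}$ and $\pi = p$, with $p$ sufficiently large for the root system. In \cite[\S 8]{Mann}, using Stanciu's work on primitive ideals \cite{Stanciu}, a positive answer to Question B is shown to imply that each non-zero prime ideal of $KG$ is the annihilator of a finite-dimensional simple module. Theorem \ref{theorem2} supplies that answer in every type. We do not reprove this deduction, and nothing above depends on it.

\begin{thebibliography}{99}

\bibitem{irredreps} K. Ardakov and S. Wadsley, On irreducible representations of compact $p$-adic analytic groups, Ann. of Math. 178 (2013), 453--557.

\bibitem{verma} K. Ardakov and S. Wadsley, Verma modules for Iwasawa algebras are faithful, M\"unster J. Math. 7 (2014), 5--26.

\bibitem{Dixmier} J. Dixmier, Enveloping Algebras, North-Holland, 1977.

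\bibitem{prop} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, Analytic Pro-$p$ Groups, 2nd edition, Cambridge University Press, 1999.

\bibitem{Humphreys} J. E. Humphreys, Introduction to Lie Algebras and Representation Theory, Springer, 1972.

\bibitem{JW} A. Jones and W. Woods, New directions in the study of prime ideals in rational, nilpotent Iwasawa algebras, arXiv:2603.26626, 2026.

\bibitem{Kaplansky} I. Kaplansky, The Weierstrass theorem in fields with valuations, Proc. Amer. Math. Soc. 1 (1950), 356--357.

\bibitem{Mann} S. Mann, Faithfulness of generalised Verma modules for Iwasawa algebras, arXiv:2202.08170, 2022. Numbering refers to the arXiv version.

\bibitem{MannD} S. Mann, Faithfulness of highest-weight modules for Iwasawa algebras in type D, arXiv:2410.20246, 2024.

\bibitem{Paskunas} V. Pa\v{s}k\=unas, Blocks for mod $p$ representations of $\mathrm{GL}_{2}(\mathbb{Q}_{p})$, arXiv:1104.5602, 2011.

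\bibitem{Stanciu} I. Stanciu, Affinoid Enveloping Algebras and their Representations, thesis, 2020.

\end{thebibliography}
\end{document}
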